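\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\prop}{\operatorname{Prop}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Faint ghosts and property A}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $X$ is a metric space of \emph{bounded geometry}: the balls of any fixed radius have uniformly bounded cardinality. Infinite distances are permitted. We identify a bounded operator $T$ on $\ell^2(X)$ with its matrix $(T_{xy})$ in the basis $(\delta_x)$, and write $T_Y$ for its compression to $\ell^2(Y)$ when $Y\subseteq X$.

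\begin{definition}
The \emph{propagation} $\prop(T)$ is the supremum of $d(x,y)$ over the non-zero entries of $T$. The \emph{uniform Roe algebra} $C^*_u(X)$ is the norm closure of the operators of finite propagation. One of its elements is a \emph{ghost} if its matrix belongs to $c_0(X\times X)$.
\end{definition}

Roe and Willett \cite{RW} proved that $X$ has a non-compact ghost exactly when it fails Yu's property A \cite{Yu}. Their theorem has since been adapted to locally compact groups \cite{BCL} and to countably generated invariant open subsets of $\beta X$ \cite{WZ}. Elek's theorem \cite{Elek} shows that the ghost can always be built from a graph Laplacian. Recent work treats quasi-local ghosts \cite{FLZ}, ghosts acting on $\ell^p(X)$ \cite{CD}, and ideals of ghosts \cite{GQW}.

These results concern operators whose entries tend to zero. We determine \emph{how fast} the entries of a non-compact ghost can tend to zero.

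\begin{definition}
A \emph{weight} is a function $w\colon X\to[1,\infty)$ such that $w(x)/w(y)$ is bounded on $\{d(x,y)\le R\}$ for each $R$. An operator $T\in C^*_u(X)$ is a \emph{$w$-ghost} if the function $\sqrt{w(x)w(y)}\,T_{xy}$ belongs to $c_0(X\times X)$.
\end{definition}

Property A asks for positive definite kernels $k$ that are close to $1$ near the diagonal and have controlled support. We obtain \emph{property $A_w$} by replacing the support condition with $\sup_x\sum_y k(x,y)/w(y)<\infty$; see Definition~\ref{def-Aw}. Our main result is

\begin{theorem}\label{main}
Let $w$ be any weight on a bounded geometry metric space $X$. Then all $w$-ghosts are compact if and only if $X$ has property $A_w$. When $A_w$ fails, there is a positive non-compact $w$-ghost.
\end{theorem}

Property $A_1$ is property A, so the case $w=1$ is the theorem of \cite{RW}. The proof is by convex duality. Unlike that in \cite{RW}, it does not use Sako's theorem on operator norm localization \cite{Sako}.

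One can also measure a ghost without choosing a weight. For $1\le p,q\le\infty$, call $T\in C^*_u(X)$ a \emph{$(p,q)$-ghost} if the function
$$
x\mapsto\|T\delta_x\|_p+\|T^*\delta_x\|_p
$$
belongs to $\ell^q(X)$, or to $c_0(X)$ when $q=\infty$. The $(\infty,\infty)$-ghosts are the ordinary ghosts. For $p<\infty$, the $(p,p)$-ghosts are those with $\sum|T_{xy}|^p<\infty$.

\begin{definition}\label{def-expand}
A sequence $(F_n)$ of disjoint non-empty finite subsets of $X$ \emph{expands up to size $M_n$} if there are $R,c>0$ with the following property. For every $n$ and every $A\subseteq F_n$ with $|A|\le M_n$, at least $c|A|$ points of $F_n\setminus A$ lie within distance $R$ of $A$.
\end{definition}

The next theorem covers the whole range of exponents.

\begin{theorem}\label{range}
Let $1\le p,q\le\infty$.
\begin{enumerate}[(a)]
\item If $1/p+1/q\ge1$, then every $(p,q)$-ghost is compact.
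\item If $p>1$ and $q=\infty$, then $X$ has a non-compact $(p,q)$-ghost if and only if it fails property A.
\item If $1/p+1/q<1$ and $q<\infty$, then $X$ has a non-compact $(p,q)$-ghost if and only if it contains a sequence $(F_n)$, with $|F_n|\to\infty$, that expands up to size $|F_n|^{1/2}$.
\end{enumerate}
In (b) and (c) the ghost may be taken positive, with $|T_{xy}|\le Ce^{-c\,d(x,y)}$ for some $C,c>0$.
\end{theorem}

Part (b) improves the ghosts of \cite{RW} on every space without property A, and (a) shows that its range of $p$ is optimal. One would like the same improvement in $q$, or at least some rate of decay that is available whenever property A fails. There is none, even for groups.

To state this, let $\rho\colon\N\to(0,1]$ tend to zero. Say that $T$ has \emph{decay $\rho$} if there is a constant $C$, and for each $m$ a set $E_m$ of at most $m$ points, such that $|T_{xy}|\le C\rho(m)$ for all $x,y\notin E_m$. Every ghost has decay $\rho$ for some $\rho$. A $(p,q)$-ghost with $q<\infty$ has decay $m^{-1/q}$.

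\begin{theorem}\label{slow}
For every such $\rho$ there is a finitely generated group $G$ without property A such that every element of $C^*_u(G)$ with decay $\rho$ is compact.
\end{theorem}

Section 2 introduces the quantitative forms of property A that we need. Section 3 constructs ghosts from expanding sequences, where the geometry is easiest to see, and Section 4 proves Theorem~\ref{main}. Section 5 recovers expansion from a ghost and completes the proof of Theorem~\ref{range}. Section 6 proves Theorem~\ref{slow}. Section 7 identifies the critical decay $1/m$ with the presence of expanders and gives two examples.

\section{Quantitative amenability properties}

An \emph{$R$-component} of a subset of $X$ is a connected component of the graph that joins its points at distance at most $R$. When $R$ is fixed, $D$ denotes an integer bound for the cardinality of the balls of radius $R$.

\begin{definition}\label{def-Aw}
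An \emph{$(R,\epsilon)$-kernel} on $Y\subseteq X$ is a positive definite kernel $k\colon Y\times Y\to[0,1]$ with $k(x,x)=1$, and with $k(x,y)\ge1-\epsilon$ whenever $d(x,y)\le R$. Its \emph{$w$-mass} is
$$
\sup_{x\in Y}\sum_{y\in Y}\frac{k(x,y)}{w(y)}.
$$
The space $X$ has \emph{property $A_w$} if, for all $R,\epsilon>0$, it carries an $(R,\epsilon)$-kernel of finite $w$-mass.
\end{definition}

In this language, property A says that for all $R,\epsilon$ some $(R,\epsilon)$-kernel on $X$ is supported on a set of the form $\{d(x,y)\le S\}$.

\begin{lemma}\label{A1}
Property $A_1$ is equivalent to property A.
\end{lemma}

\begin{proof}
Bounded geometry shows that A implies $A_1$. For the converse we approximate a square root, as in \cite{Ozawa}. Let $k$ be an $(R,\epsilon)$-kernel with bounded row sums, where $\epsilon<1$. It is a positive bounded operator. Choose a real polynomial $u$ with $\|u(k)-k^{1/2}\|\le\epsilon$.

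The symmetric matrix $u(k)$ has rows bounded in $\ell^1$, say by $C$. Delete its entries of modulus less than $\epsilon^2/C$. The resulting matrix $a$ has at most $N=C^2/\epsilon^2$ non-zero entries in each row, and $\|a\delta_x-k^{1/2}\delta_x\|\le2\epsilon$ for all $x$. Put
$$
k'(x,y)=\sum_z\sum_K\chi_K(x)a_{zx}\,\chi_K(y)a_{zy},
$$
where $K$ runs over the $R$-components of the support of row $z$. This kernel is positive definite and vanishes when $d(x,y)>NR$. When $d(x,y)\le R$ it equals $\langle a\delta_x,a\delta_y\rangle$, which is within $9\epsilon$ of $1$. For small $\epsilon$, normalizing its diagonal and squaring its entries gives the kernels required for property A.
\end{proof}

Half of Theorem~\ref{main} follows from the Schur multiplier argument of \cite[Proposition 11.43]{Roe}.

\begin{proposition}\label{easy}
If $X$ has property $A_w$, then every $w$-ghost is compact.
\end{proposition}

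\begin{proof}
Let $T$ be a $w$-ghost and let $k$ be an $(R,\epsilon)$-kernel of $w$-mass $C<\infty$. The Schur test with the function $w^{-1/2}$ shows that the non-negative matrix $k(x,y)/\sqrt{w(x)w(y)}$ has norm at most $C$. The entrywise product $k\circ T$ is obtained from this matrix by multiplying its entries by a function in $c_0(X\times X)$. Hence $k\circ T$ is compact.

Entrywise multiplication by $k$ is contractive, and $\|k\circ T'-T'\|\le\epsilon D\|T'\|$ when $\prop(T')\le R$. So $T$ is a norm limit of operators $k\circ T$.
\end{proof}

Our second notion is combinatorial. By a \emph{gauge} we mean a non-decreasing function $g\colon[1,\infty)\to[1,\infty)$ for which $g(s)/s$ is non-increasing.

\begin{definition}\label{def-hyp}
An \emph{$(R,\epsilon,M)$-cut} of a finite set $F\subseteq X$ is a set $Z\subseteq F$, with $|Z|\le\epsilon|F|$, such that every $R$-component of $F\setminus Z$ has at most $M$ points. The space $X$ is \emph{$g$-hyperfinite} if for all $R,\epsilon>0$ there is $C$ such that each non-empty finite $F\subseteq X$ has an $(R,\epsilon,Cg(|F|))$-cut.
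\end{definition}

For $g=1$ this is a form of uniform local amenability \cite{BNSWW,Elek}. The greedy argument used in that case applies to every gauge.

\begin{lemma}\label{extract}
If $X$ is not $g$-hyperfinite, it contains a sequence $(F_n)$ that expands up to size $M_n=ng(|F_n|)$. In particular $|F_n|>M_n\to\infty$.
\end{lemma}

\begin{proof}
Suppose that Definition~\ref{def-hyp} fails for $(R,2\epsilon)$. Then it fails for $(R,\epsilon)$ on the complement of any finite set $E$. Indeed, $E\cap F$ can be added to a cut when $|F|\ge|E|/\epsilon$, and smaller sets $F$ need no cutting.

Having chosen $F_1,\dots,F_{n-1}$, we can therefore find a set $F$ disjoint from them with no $(R,\epsilon,ng(|F|))$-cut. Suppose that the current set, initially $F$, has a non-empty subset $A$ of size at most $ng(|F|)$ with fewer than $\epsilon|A|$ other points of the current set within distance $R$. Then remove both $A$ and these neighbours, and repeat.

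If this exhausted $F$, the neighbours removed would form a cut. So it stops at a non-empty set, which we take for $F_n$. The last assertion holds because $A=F_n$ has no neighbours.
\end{proof}

\begin{lemma}\label{powers}
Let $0<\theta<1$. Then $X$ fails to be $s^\theta$-hyperfinite if and only if it contains a sequence $(F_n)$, with $|F_n|\to\infty$, that expands up to size $|F_n|^{1/2}$.
\end{lemma}

\begin{proof}
Cutting twice shows that an $s^\theta$-hyperfinite space is $s^{\theta^2}$-hyperfinite. Thus the condition does not depend on $\theta$. Lemma~\ref{extract}, with $\theta=1/2$, gives one implication.

For the other, let $(F_n)$ be as stated, with constants $R,c$. If $Z$ is an $(R,\epsilon,|F_n|^{1/2})$-cut of $F_n$, then counting the neighbours of the components gives $c(|F_n|-|Z|)\le D|Z|$. So $\epsilon\ge c/(c+D)$, and $X$ is not $s^{1/3}$-hyperfinite.
\end{proof}

\section{Ghosts from small-set expanders}

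The ghosts of \cite{RW} are continuous functions of a finite propagation operator. We perturb such a ghost compactly, by using a different polynomial approximation on each block. Bernstein polynomials suit this purpose, because they retain a high power of the Markov operator as a factor.

\begin{proposition}\label{bernstein}
Suppose that $(F_n)$ expands up to size $M_n$, where $2\le M_n\to\infty$. For every $\eta>0$ there are a constant $C$ and positive norm one operators $T_n$ on $\ell^2(F_n)$ such that $\bigoplus T_n\in C^*_u(X)$ and
$$
\prop(T_n)\le C\log M_n,\qquad \|T_n\delta_x\|_p\le CM_n^{\eta-1+1/p}
$$
for all $x\in F_n$ and $1\le p\le\infty$.
\end{proposition}

Let $R,c$ be as in Definition~\ref{def-expand}. Let $\Delta_n$ be the Laplacian of the graph joining distinct points of $F_n$ at distance at most $R$, and put $P_n=1-\Delta_n/2D$. This is a symmetric stochastic matrix with $0\le P_n\le1$, and $1-P_n$ is a contraction on every $\ell^p(F_n)$. The following estimate is a standard Nash argument; compare \cite{GMT,ABS}.

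\begin{lemma}\label{nash}
Put $\kappa=c^2/4D^2$ and $t_n=\lceil\kappa^{-1}\log M_n\rceil$. For $l\ge2t_n$ we have $\|P_n^l\delta_x\|_p\le(3/M_n)^{1-1/p}$.
\end{lemma}

\begin{proof}
Suppose that $\psi\ge0$ is supported on at most $M_n$ points. Expansion of the level sets of $\psi^2$, followed by the Cauchy--Schwarz inequality, gives
$$
c\|\psi\|^2\le\sum_{\text{edges }xy}|\psi(x)^2-\psi(y)^2|\le\langle\Delta_n\psi,\psi\rangle^{1/2}\sqrt{2D}\,\|\psi\|.
$$
Thus $\langle(1-P_n)\psi,\psi\rangle\ge\kappa\|\psi\|^2$.

For a probability vector $\phi$, apply this to $\psi=(\phi-1/M_n)_+$. Truncation does not increase $\langle\Delta_n\cdot,\cdot\rangle$, and $\|\psi\|^2\ge\|\phi\|^2-2/M_n$. Hence
$$
\|P_n\phi\|^2\le\langle P_n\phi,\phi\rangle\le\|\phi\|^2-\kappa\bigl(\|\phi\|^2-2/M_n\bigr).
$$
Iteration gives $\|P_n^{t}\delta_x\|^2\le e^{-\kappa t}+2/M_n$. For $l\ge2t_n$, the entries of $P_n^l$ are therefore at most $3/M_n$. Each column has sum one, and the lemma follows.
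\end{proof}

\begin{proof}[Proof of Proposition~\ref{bernstein}]
Choose $0<\delta<1/2$ with $4\delta\log(e/\delta)\le\eta\kappa$. Let $f\colon[0,1]\to[0,1]$ be continuous and supported in $[1-\delta,1]$, with $f(1)=1$. Put $l=4t_n$ and
$$
T_n=\sum_{0\le j\le\delta l}f(1-j/l)\binom lj(1-P_n)^jP_n^{\,l-j}.
$$
This is the $l$th Bernstein polynomial of $f$, evaluated at $P_n$. It is a positive contraction that fixes the constant functions, and $\|T_n-f(P_n)\|\to0$. So $\bigoplus T_n$ is a compact perturbation of $f(\bigoplus P_n)$, and it belongs to $C^*_u(X)$.

The propagation of $T_n$ is at most $lR$. Finally, Lemma~\ref{nash} gives
$$
\|T_n\delta_x\|_p\le(3/M_n)^{1-1/p}\sum_{j\le\delta l}\binom lj\le3M_n^{-1+1/p}(e/\delta)^{\delta l},
$$
and $(e/\delta)^{\delta l}\le e^{\eta\kappa}M_n^\eta$.
\end{proof}

\section{Ghosts if property $A_w$ fails}

The factor $M_n^\eta$ above cannot be removed altogether, as we show in Section~\ref{cube}. To obtain the exact rate in Theorem~\ref{main}, we replace expansion by an operator inequality. Fix a weight $w$.

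\begin{lemma}\label{finite}
If $X$ fails property $A_w$, there are $R>0$, $0<\delta<1$ and disjoint finite sets $F_n$ such that $F_n$ carries no $(R,2\delta)$-kernel of $w$-mass at most $n$.
\end{lemma}

\begin{proof}
Choose $R$ and $0<\delta<1/4$ such that $X$ has no $(R,4\delta)$-kernel of finite mass. Let $E$ be finite, and suppose that $X\setminus E$ had an $(R,2\delta)$-kernel $k$ of finite mass. Put $a(x)=\min\{\pi/2,d(x,E)/t\}$ and
$$
k'(x,y)=\cos a(x)\cos a(y)+\sin a(x)\sin a(y)\,k(x,y),
$$
where the second term is zero if $x$ or $y$ lies in $E$. This kernel has finite mass, since $\cos a$ has finite support. When $d(x,y)\le R$ it is at least $(1-2\delta)\cos(a(x)-a(y))$. For large $t$ it is an $(R,4\delta)$-kernel on $X$, a contradiction.

If every finite subset of $X\setminus E$ had an $(R,2\delta)$-kernel of mass at most $n$, a pointwise cluster point of these would be such a kernel on $X\setminus E$. So the sets $F_n$ can be chosen inductively.
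\end{proof}

\begin{lemma}\label{dual}
With the same $R$ and $\delta$, there are subsets $B_n\subseteq F_n$ and operators $P_n,S_n$ on $\ell^2(B_n)$ such that:
\begin{enumerate}[(a)]
\item $P_n$ is a self-adjoint contraction of propagation at most $R$;
\item the largest eigenvalue of $P_n$ tends to $1$;
\item $S_n\ge0$ and $P_n-(1-\delta)\le S_n$;
\item $w(x)(S_n)_{xx}\le n^{-1/2}$ for all $x\in B_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n$, and regard functions on $F_n$ as diagonal matrices. Let $\mathcal C$ be the compact convex set of real symmetric matrices $h$ on $F_n$ with $0\le h\le nw$ in the operator order. For $d(x,y)\le R$, including $x=y$, put
$$
\Lambda_{xy}(h)=h_{xy}-\tfrac12(1-\delta)(h_{xx}+h_{yy}).
$$

We claim that no $h\in\mathcal C$ has $\Lambda_{xy}(h)\ge1$ for all these pairs. Such an $h$ would have $h_{xx}\ge1$, and
$$
k(x,y)=\frac{h_{xy}^2}{h_{xx}h_{yy}}
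$$
would be positive definite, with $k(x,y)\ge(1-\delta)^2$ when $d(x,y)\le R$. Moreover $hw^{-1}h\le nh$, so
$$
\sum_y\frac{k(x,y)}{w(y)}\le\frac{(hw^{-1}h)_{xx}}{h_{xx}}\le n.
$$
This contradicts the choice of $F_n$.

By the minimax theorem, there is a probability measure $\nu$ on these pairs such that $\sum\nu(x,y)\Lambda_{xy}(h)<1$ for all $h\in\mathcal C$. We may take $\nu$ symmetric. Let $\mu$ be its marginal. Viewing $\nu$ as a matrix, we have
$$
\Tr\bigl((\nu-(1-\delta)\mu)h\bigr)<1\qquad(h\in\mathcal C).
$$
Put $H=w^{1/2}(\nu-(1-\delta)\mu)w^{1/2}$, and let $H_+$ be its positive part. The choice $h=nw^{1/2}\chi_{(0,\infty)}(H)w^{1/2}$ gives $\Tr H_+<1/n$. Therefore the set
$$
B_n=\{x:\ \mu(x)>0,\ (H_+)_{xx}\le n^{-1/2}\mu(x)\}
$$
has $\mu(B_n)>1-n^{-1/2}$. For $x,y\in B_n$ define
$$
(P_n)_{xy}=\frac{\nu(x,y)}{\sqrt{\mu(x)\mu(y)}},\qquad
(S_n)_{xy}=\frac{(H_+)_{xy}}{\sqrt{\mu(x)w(x)\mu(y)w(y)}}.
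$$

The Schur test with $\sqrt\mu$ proves (a). The restriction $\xi$ of $\sqrt\mu$ to $B_n$ has norm at most one and satisfies
$$
\langle P_n\xi,\xi\rangle=\nu(B_n\times B_n)\ge1-2n^{-1/2},
$$
which proves (b). Part (c) follows from $H\le H_+$, and (d) from the definition of $B_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{easy}, it remains to construct a $w$-ghost when $A_w$ fails. Take $P_n,S_n$ from Lemma~\ref{dual}. Let $f\colon[-1,1]\to[0,1]$ be continuous and supported in $[1-\delta/2,1]$, with $f(1)=1$, and put $b_n=f(P_n)$. As in \cite{RW}, the operator $\bigoplus b_n=f(\bigoplus P_n)$ lies in $C^*_u(X)$. It is not compact, because $\|b_n\|\to1$. We show that it has a compact perturbation which is a positive $w$-ghost.

Fix $\eta>0$. Approximating the continuous function $\sqrt{f(s)/(s-1+\delta)}$, taken to be zero off the support of $f$, gives a real polynomial $u$ with
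$$
f(s)\le u(s)^2(s-1+\delta)+\eta\qquad(-1\le s\le1).
$$
Put $S_n'=u(P_n)S_nu(P_n)$. By (c),
\begin{equation}\label{domination}
b_n\le S_n'+\eta.
\end{equation}
The operators $u(P_n)$ have uniformly bounded norm and propagation. Bounded geometry, the definition of a weight, and (d) now give
\begin{equation}\label{diagonal}
(S_n')_{xx}\le\Bigl(\sum_y|u(P_n)_{yx}|\,(S_n)_{yy}^{1/2}\Bigr)^2\le\frac{C_\eta\,n^{-1/2}}{w(x)},
\end{equation}
with $C_\eta$ independent of $n$ and $x$.

Let $e_n=\chi_{[\eta,\infty)}(S_n')$. From \eqref{domination} we get $\|(1-e_n)b_n(1-e_n)\|\le2\eta$. Since $0\le b_n\le1$, it follows that
$$
\|b_n-e_nb_ne_n\|\le2\sqrt{2\eta},\qquad 0\le e_nb_ne_n\le e_n\le S_n'/\eta.
$$
Now let $\eta=\eta_n$ tend to zero so slowly that $C_{\eta_n}n^{-1/2}/\eta_n\to0$, and put $T_n=e_nb_ne_n$. Then $T=\bigoplus T_n$ is a compact perturbation of $\bigoplus b_n$, and \eqref{diagonal} shows that $\max_{x\in B_n}w(x)T_{xx}\to0$. Positivity gives $|T_{xy}|^2\le T_{xx}T_{yy}$. As the blocks are finite, $T$ is a $w$-ghost.
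\end{proof}

\begin{remark}
The convex program in Lemma~\ref{dual} is related to the semidefinite relaxation of small-set expansion studied by Raghavendra, Steurer and Tetali \cite{RST}.
\end{remark}

\section{Small-set expanders from ghosts}

In this section we prove a converse to Proposition~\ref{bernstein}.

\begin{proposition}\label{converse}
Suppose that $T\in C^*_u(X)$ is non-compact and has decay $\rho$. Then there are $R,\epsilon,c,C>0$ such that, for infinitely many $m$, some set of at most $Cm$ points has no $(R,\epsilon,c/\rho(m))$-cut. In particular, $X$ is not $g$-hyperfinite for any gauge with $g(m)\rho(m)\to0$.
\end{proposition}

The first of our two lemmas is a version of Elek's passage from counting measures to arbitrary measures \cite{Elek}. The second is the localization argument of \cite{CTWY}.

\begin{lemma}\label{measures}
For all $R>0$ and $0<\epsilon<1$ there is $\epsilon'>0$ with the following property. Suppose that every subset of a finite set $F$ has an $(R,\epsilon',M)$-cut. Then for each probability measure $\mu$ on $F$ there is a set $Z$, with $\mu(Z)\le\epsilon$, such that the $R$-components of $F\setminus Z$ have at most $M$ points.
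\end{lemma}

\begin{proof}
Put $b=3D/\epsilon$, $L=\lceil3/\epsilon\rceil$ and $\epsilon'=\epsilon b^{-L}/3$. Delete the points of measure zero, and every $x$ that is within distance $R$ of some $y$ with $\mu(y)\ge b\mu(x)$. This costs at most $D/b=\epsilon/3$.

On the remaining points, $\lfloor\log_b\mu\rfloor$ changes by at most one over distance $R$. Delete its lightest residue class modulo $L$, at a cost of at most $\epsilon/3$. On each remaining $R$-component, $\mu$ varies by a factor of at most $b^L$. Deleting an $(R,\epsilon',M)$-cut from each of them costs at most a further $\epsilon/3$.
\end{proof}

\begin{lemma}\label{localize}
For $T\in C^*_u(X)$ there are $R>0$ and $0<\epsilon<1$ with the following property. Every $Y\subseteq X$ with $\|T_Y\|>1$ carries a finitely supported probability measure $\mu$ such that, whenever $\mu(Z)\le\epsilon$, some $R$-component $K$ of $\Supp(\mu)\setminus Z$ has $\|T_K\|\ge\|T_Y\|-1$.
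\end{lemma}

\begin{proof}
Choose $T'$ of propagation at most $R$ with $\|T-T'\|\le1/4$, and $\epsilon$ with $2\sqrt{2\epsilon}\,\|T\|\le1/4$. Take finitely supported unit vectors $\xi,\zeta\in\ell^2(Y)$ with $|\langle T\xi,\zeta\rangle|\ge\|T_Y\|-1/4$, and put $\mu=(|\xi|^2+|\zeta|^2)/2$.

Restricting these vectors to $Y'=\Supp(\mu)\setminus Z$ shows that $\|T_{Y'}\|\ge\|T_Y\|-1/2$. The operator $T'_{Y'}$ is the direct sum of its compressions to the $R$-components of $Y'$. Replacing $T$ by $T'$ and back again loses at most another $1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{converse}]
Scale $T$ to have essential norm $3$. Let $C_0$ and $E_m$ witness its decay. Take $R,\epsilon$ from Lemma~\ref{localize}, take $\epsilon'$ from Lemma~\ref{measures}, and put $L=\lceil1/\epsilon\rceil$.

Let $A_0=\emptyset$, and let $A_i$ be the union of $E_{(2D)^i}$ with the $R$-neighbourhood of $A_{i-1}$. By induction, $|A_i|\le2(2D)^i$. The \emph{level} of a point is the least $i$ for which it belongs to $A_i$. Levels change by at most one over distance $R$. The points with no level are at distance greater than $R$ from the others, and the compression of $T$ to them is zero.

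Apply Lemma~\ref{localize} to $Y=X\setminus A_n$, taking for $Z$ the lightest residue class of levels modulo $L$. We obtain $i\ge n$ and $K\subseteq A_{i+L}\setminus A_i$ with $\|T_K\|\ge2$. Put $m=(2D)^i$. Then $|K|\le2(2D)^Lm$, and the entries of $T_K$ have modulus at most $C_0\rho(m)$.

Let $M=1/(2C_0\rho(m))$. If every subset of $K$ had an $(R,\epsilon',M)$-cut, the two lemmas would give $K'\subseteq K$ with $|K'|\le M$ and $\|T_{K'}\|\ge1$. But $\|T_{K'}\|\le MC_0\rho(m)=1/2$. Since $n$ was arbitrary, this proves the first assertion. The second follows because $g(Cm)\le Cg(m)$ for $C\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
(a) Let $p'$ be conjugate to $p$, so that $q\le p'$. By H\"older's inequality, the norms of $T_Y$ and $T_Y^*$ from $\ell^{p'}$ to $\ell^q$ are arbitrarily small for suitable cofinite $Y$. So are their norms on $\ell^{p'}$. Duality and Riesz--Thorin interpolation give the same for the norm of $T_Y$ on $\ell^2$. Since $T-T_Y$ has finite rank, $T$ is compact.

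(b) A $(p,\infty)$-ghost is a ghost, and so it is compact if $X$ has property A. If A fails, Theorem~\ref{main} and Lemma~\ref{A1} give a non-compact ghost. By Proposition~\ref{converse}, $X$ is not $1$-hyperfinite; this is also Elek's theorem. Apply Lemma~\ref{extract}, and then Proposition~\ref{bernstein} with $\eta<1-1/p$.

(c) Suppose that there is a non-compact $(p,q)$-ghost. It has decay $m^{-1/q}$, so $X$ is not $s^{1/2q}$-hyperfinite. Lemma~\ref{powers} gives the required sequence.

Conversely, suppose that such a sequence exists. Choose $0<\theta<1$ and $\eta>0$ with
$$
a:=1/\theta+q(\eta-1+1/p)<0.
$$
Lemmas~\ref{powers} and \ref{extract} give sets $F_n$ that expand up to size $M_n=n|F_n|^\theta$. The operators of Proposition~\ref{bernstein} then satisfy
$$
\sum_{x\in F_n}\|T_n\delta_x\|_p^q\le C^qM_n^{a}\longrightarrow0.
$$
Their direct sum over a sufficiently sparse subsequence is a non-compact $(p,q)$-ghost.

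In both constructions we may assume that $\eta\le1/2$. The $n$th block then has entries at most $CM_n^{-1/2}$ and propagation at most $C\log M_n$. This gives the exponential bound.
\end{proof}

\section{Groups with only slow ghosts}

Given $\rho$, the function $g(s)=\inf_m\rho(m)^{-1/2}\max\{1,s/m\}$ is an unbounded gauge with $g(m)\rho(m)\to0$. By Proposition~\ref{converse}, Theorem~\ref{slow} therefore reduces to

\begin{proposition}\label{group}
For every unbounded gauge $g$ there is a finitely generated $g$-hyperfinite group without property A.
\end{proposition}

We first construct finite graphs whose cycles appear a few at a time, at widely separated scales. A hierarchy of scales is also used in \cite{MS} to produce graphs whose subgraphs all expand poorly. We then use our graphs as relators.

\begin{lemma}\label{covers}
Let $\Gamma$ be a finite connected bipartite graph of girth $\gamma<\infty$. It has a finite connected regular cover $\Theta$ in which, for every $\epsilon\ge3/\gamma$, each non-empty vertex set $F$ has a $(1,\epsilon,\max\{2/\epsilon,g(|F|)\})$-cut.
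\end{lemma}

\begin{proof}
We use the following fact: a finite graph whose blocks, in the sense of $2$-connectivity, have at most $b$ vertices has a $(1,b/s,s)$-cut for every $s>0$. To see this, root the block tree of a component with more than $s$ vertices. Take a lowest block which, together with its descendants, has more than $s$ vertices. Delete its vertices, set the descendants aside, and repeat.

Choose a spanning tree of $\Gamma$. Orient the other edges $e_1,\dots,e_k$, and let $a_1,\dots,a_k$ be the corresponding free generators of $\pi_1(\Gamma)$. Let $Q_0$ be trivial. Inductively choose increasing integers $r_j\ge\gamma$ with
$$
g(r_j)\ge\gamma\,|\Gamma|\,|Q_{j-1}|,
$$
and finite quotients $Q_j$ of $Q_{j-1}*\langle a_j\rangle$ that kill no non-trivial element having at most $r_j$ occurrences of $a_j^{\pm1}$. These exist by residual finiteness, and $Q_{j-1}$ embeds in $Q_j$. Let $\Theta$ be the cover with deck group $Q_k$.

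Consider a simple cycle in $\Theta$, and let $i$ be the largest index such that it crosses a lift of $e_i$. Its word is non-trivial in $Q_{i-1}*\langle a_i\rangle$, because a cancellation of two letters $a_i^{\pm1}$ would make it cross the same edge twice. The word is trivial in $Q_i$, so the cycle has length greater than $r_i$.

We may assume that $F$ is connected. If $|F|\le r_1$, it is a tree, and we apply the fact with $b=2$ and $s=2/\epsilon$. Otherwise let $j$ be largest with $r_j<|F|$. No cycle in $F$ crosses a lift of $e_i$ with $i>j$.

Delete the vertices of $F$ lying over the initial vertex of $e_j$. They are at mutual distance at least $\gamma$, so the balls in $F$ of radius $\gamma/2-1$ around them are disjoint. Hence there are at most $2|F|/\gamma$ of them. Every remaining cycle lies over the spanning tree and $e_1,\dots,e_{j-1}$, so the remaining blocks have at most $b=|\Gamma||Q_{j-1}|$ vertices. Apply the fact with $s=\gamma b\le g(|F|)$.
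\end{proof}

\begin{lemma}\label{pullback}
Let $Y$ be a graph of bounded degree that satisfies Definition~\ref{def-hyp} for $R=1$. Suppose that $\pi\colon X\to Y$ has fibres of bounded cardinality and satisfies $d(\pi x,\pi y)\le d(x,y)+b$ for some $b$. Then $X$ is $g$-hyperfinite.
\end{lemma}

\begin{proof}
Given $R$ and a finite set $F\subseteq X$, let $F'$ be the $(R+b)$-neighbourhood of $\pi(F)$. Take a $(1,\epsilon',Cg(|F'|))$-cut $Z'$ of $F'$. Delete those $x\in F$ with $d(\pi x,Z')\le R+b$. Each remaining $R$-component maps into a component of $F'\setminus Z'$. Now $|F'|=O(|F|)$, and the number of deleted points is $O(\epsilon'|F|)$, with constants independent of $F$ and $\epsilon'$. Taking $\epsilon'$ small proves the lemma.
\end{proof}

\subsection{The presentation}

By \cite{LPS} there are connected bipartite $6$-regular expander graphs $\Gamma_n$ with girths $\gamma_n\to\infty$ and diameters $O(\gamma_n)$. Put $\lambda=1/1000$. After passing to a subsequence, Osajda's theorem \cite[Theorem 1 and Section 2]{Osajda} provides a reduced labelling of these graphs by a finite set $S$ with the following property. The label of a reduced path of length at least $\lambda\gamma_n$ in $\Gamma_n$ is the label of no other path in $\bigsqcup_m\Gamma_m$.

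Let $\Theta_n\to\Gamma_n$ be given by Lemma~\ref{covers}, with the lifted labelling. Put
$$
v_n=\max_{m\le n}|\Theta_m|,\qquad N_n=(2|S|)^{2v_n+1},\qquad t_n=2n(N_n+1).
$$
Passing inductively to a further subsequence, we arrange that $\gamma_1\ge2000$ and $\gamma_{n+1}\ge2000\,t_n$.

Let $G$ be generated by $S$, subject to the relations read along closed paths in the graphs $\Theta_n$. Its Cayley graph is bipartite. A \emph{relator of type $n$} is the image $\Theta$ of a label-preserving map from $\Theta_n$ to this graph, and we write $\gamma(\Theta)=\gamma_n$.

A reduced path in $\Theta_n$ of length at least $\lambda\gamma_n$ is determined by its label up to a deck transformation. So the labelling satisfies the graphical $Gr'(\lambda)$ condition. We use the following consequences; see \cite[Section 2]{GS}.
\begin{enumerate}[(i)]
\item Each $\Theta_n$ embeds isometrically, with convex image. A reduced path common to distinct relators $\Theta,\Theta'$ has length less than $\lambda\min\{\gamma(\Theta),\gamma(\Theta')\}$.
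\item Every simple closed path bounds a disc diagram in which the boundary of each face maps to a simple cycle in a relator $\Theta$, and each interior arc of that face has length less than $\lambda\gamma(\Theta)$.
\item If such a diagram has at least two faces, then
$$
\sum_\Pi\bigl(6-2e(\Pi)-i(\Pi)\bigr)\ge6,
$$
where $e(\Pi)$ and $i(\Pi)$ count the maximal exterior and interior arcs of the face $\Pi$. This follows from Strebel's curvature formula.
\end{enumerate}

By (i), $G$ contains $6$-regular finite graphs with girth tending to infinity. It therefore fails property A \cite{Willett}.

\subsection{Cutting the Cayley graph}

Write $|x|$ for the distance from $x$ to the identity, and call it the \emph{height} of $x$. Geodesics from the identity are parametrized by height. We need a form of Strebel's description of geodesic triangles.

\begin{lemma}\label{ladder}
Let $\alpha,\beta$ be geodesics from the identity, and let $\sigma$ be a geodesic joining their endpoints. Suppose that the vertex $\alpha(h)$ is not on $\beta\cup\sigma$. Then it lies in a relator $\Theta$ with the following property. Let $b$ be the sum of $9\lambda\gamma(\Theta)$ and the number of edges of $\sigma\cap\Theta$. If $b<\gamma(\Theta)/2$, there is an interval $J$, of length at least $\gamma(\Theta)/2-b$ and within distance $b$ of $h$, such that $\alpha(J)\cup\beta(J)\subseteq\Theta$.
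\end{lemma}

\begin{proof}
Follow $\alpha$ from $\alpha(h)$ in both directions until it meets $\beta\cup\sigma$. Close this segment inside $\beta\cup\sigma$ to get a simple closed path with at most three geodesic sides, and fill it as in (ii).

Every face has at most nine interior arcs. This is clear if there is only one face. Otherwise, a positive term in (iii) must have $e(\Pi)=1$ and $1\le i(\Pi)\le3$: if $e(\Pi)=0$ then $i(\Pi)>1/\lambda$, and if $e(\Pi)\ge2$ then $i(\Pi)\ge2$. The exterior arc of such a face is longer than half its perimeter, so it contains a corner in its interior. There are thus at most three positive terms, each at most $3$. Hence every term is at least $-3$, which gives the claim.

Take a face containing an edge of $\alpha$ at $\alpha(h)$, and let $\Theta$ be its relator. Its boundary is a simple cycle of length at least $\gamma(\Theta)$, with at most $b$ edges outside $\alpha\cup\beta$. Each unit interval of heights crossed by this cycle is crossed at least twice. Call it \emph{good} if the cycle crosses it by an edge of $\alpha$ and by a different edge of $\beta$.

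An interval that is crossed but is not good carries an edge outside $\alpha\cup\beta$, and at most one edge of the cycle in $\alpha\cup\beta$. There are therefore at most $b$ such intervals, and at least $\gamma(\Theta)/2-b$ good ones. Let $J$ be the convex hull of the good intervals. It is within $b$ of $h$, and convexity of $\Theta$ finishes the proof.
\end{proof}

The next lemma adapts the familiar covering of a hyperbolic graph by pieces of annuli \cite{RoeHyp}.

\begin{lemma}\label{partition}
For each $n$ there is a partition of $G$ such that each part lies within distance $6t_n$ of a relator, and each ball of radius $t_n$ meets at most $t_n/n$ parts.
\end{lemma}

\begin{proof}
Write $t=t_n$. Call a relator \emph{small} if its type is at most $n$, and \emph{large} otherwise. For each $x$ choose a geodesic $\alpha_x$ from the identity to $x$, and put
$$
j=\lfloor|x|/3t\rfloor,\qquad h=\max\{0,3t(j-1)\},\qquad z=\alpha_x(h).
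$$
If $z$ lies in a large relator $\Theta$ that meets $\alpha_x$ in a segment of length at least $\gamma(\Theta)/3$, choose one and give $x$ the label $(j,\Theta)$. Otherwise give $x$ the label $(j,z)$. Partition $G$ according to labels. Every vertex lies in a relator and $d(x,z)\le6t$, so the first assertion holds.

A ball of radius $t$ sees at most two values of $j$. It suffices to show that it sees at most $N_n+1$ labels for each. This is clear for $j\le1$. So let $x,x'$ have the same $j\ge2$, and let $\sigma$ be a geodesic of length at most $2t$ joining them. Put $\alpha=\alpha_x$ and $\beta=\alpha_{x'}$.

All heights on $\sigma$ are at least $h+2t$. Thus a small relator containing a vertex of height at most $h$ misses $\sigma$. A large relator has $2t\le\gamma(\Theta)/1000$. So whenever Lemma~\ref{ladder} is applied at a height at most $h$, we have $b\le\gamma(\Theta)/100$, and $J$ has length at least $\gamma(\Theta)/3$.

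Suppose that $x$ has the label $(j,z)$ and that $z\ne\beta(h)$. The relator supplied by Lemma~\ref{ladder} at height $h$ must then be small, and so $d(z,\beta(h))\le2v_n$. Hence at most $N_n$ vertex labels occur.

Suppose next that $x,x'$ have labels $(j,\Theta)\ne(j,\Theta')$, with $\gamma:=\gamma(\Theta)\le\gamma(\Theta')$. Both geodesics end below height $h+6t$. So for $I=[h-\gamma/4,h]$ we have $\alpha(I)\subseteq\Theta$ and $\beta(I)\subseteq\Theta'$. By (i), there is an integer $h_0\in[h-\gamma/8,h-\gamma/10]$ with $\alpha(h_0)\ne\beta(h_0)$.

Let $\Theta''$ and $J$ be supplied by Lemma~\ref{ladder} at $h_0$. By convexity, $\alpha\cap\Theta''$ is a segment through $\alpha(h_0)$ of length at least $\gamma(\Theta'')/3$. It overlaps $\alpha(I)$ in length at least $\min\{\gamma(\Theta'')/3,\gamma/10\}$, so $\Theta''=\Theta$. Then $J\cap I$ has length at least $\gamma/20$, and $\beta(J\cap I)\subseteq\Theta\cap\Theta'$. This contradicts (i), so at most one relator label occurs.
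\end{proof}

\begin{proof}[Proof of Proposition~\ref{group}]
By Lemma~\ref{pullback} for the identity map, it is enough to check Definition~\ref{def-hyp} for $R=1$. Given $\epsilon$, choose $n\ge2/\epsilon$ and take the partition of Lemma~\ref{partition}.

For each integer $1\le r\le t_n$, let $Z_r$ consist of the vertices at distance exactly $r$ from some part. A vertex belongs to at most $t_n/n$ of these sets. So for any finite $F\subseteq G$, some $r$ has $|Z_r\cap F|\le\epsilon|F|/2$. A path that avoids $Z_r$ stays within distance $r$ of the part in which it starts. Hence each component of $F\setminus Z_r$ lies within distance $7t_n$ of a relator.

By Lemma~\ref{covers}, the graph $\bigsqcup_m\Theta_m$ satisfies Definition~\ref{def-hyp} for $R=1$, since only finitely many $\gamma_m$ lie below any given bound. Choose one relator of each type, and form the disjoint union of their $7t_n$-neighbourhoods, placed at infinite distance from each other. Lemma~\ref{pullback}, applied to nearest point projections, shows that this space is $g$-hyperfinite.

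Every relator is a translate of a chosen one. So each component of $F\setminus Z_r$ has a $(1,\epsilon/2,Cg(|F|))$-cut, with $C$ independent of $F$. This proves the proposition, and with it Theorem~\ref{slow}.
\end{proof}

\section{Additional remarks}

\subsection{The critical rate}

Proposition~\ref{converse} shows that decay $o(1/m)$ forces compactness. At the critical rate we recover \emph{expanders}, that is, sequences with $|F_n|\to\infty$ that expand up to size $|F_n|/2$.

\begin{proposition}
The space $X$ has a non-compact ghost with decay $1/m$ if and only if it contains an expander.
\end{proposition}

\begin{proof}
Given an expander, pass to a subsequence with $|F_{n+1}|\ge2|F_n|$. The sum of the projections onto the constant functions on the sets $F_n$ lies in $C^*_u(X)$, by the spectral gap, and it has decay $1/m$.

Conversely, Proposition~\ref{converse} gives $R,\epsilon>0$, $0<\theta<1$ and arbitrarily large sets $F$ with no $(R,\epsilon,\theta|F|)$-cut. After halving $\epsilon$, we may take them to avoid any given finite set.

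Starting from $F$, split pieces as follows. If a piece with more than $\theta|F|$ points has a subset $A$ of at most half its size with fewer than $c|A|$ neighbours, delete those neighbours and split off $A$. A point belongs to at most $1+\log_2(1/\theta)$ of the sets $A$. For $c=\epsilon/(1+\log_2(1/\theta))$, the process must therefore stop with a piece of more than $\theta|F|$ points remaining. Such pieces form an expander.
\end{proof}

\subsection{An embeddable example}

The condition in Theorem~\ref{range}(c) is strictly weaker than containing an expander. Let $X$ be the disjoint union of the $\Z/2$-homology covers of the graphs $\Gamma_n$ of Section 6. It embeds coarsely in Hilbert space \cite{AGS,Ostrovskii}. We claim that it is not $s^{1/2}$-hyperfinite, so that it has non-compact ghosts with $p$-summable entries for each $p>2$.

If $\Gamma_n$ has $v$ vertices, its cover has $N=v2^{2v+1}$. Suppose that the cover has a $(1,\epsilon,C\sqrt N)$-cut, with $\epsilon\le1/4$. The components $K$ with at most $24\epsilon|K|$ outgoing edges contain at least $N/2$ vertices. Their characteristic functions show that the Laplacian has at least $2^v/2C$ eigenvalues in $[0,24\epsilon]$.

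On the other hand, this Laplacian is a direct sum of signed Laplacians of $\Gamma_n$, one for each class in $H^1(\Gamma_n;\Z/2)$. Suppose that one of them has a real unit eigenvector $\phi$ with eigenvalue at most $24\epsilon$. Change the signs within their class so that $\phi\ge0$. The spectral gap of $\Gamma_n$ gives $\phi\ge v^{-1/2}/2$ outside $O(\epsilon v)$ vertices, and so only $O(\epsilon v)$ edges have negative sign. For small $\epsilon$ there are at most $2^{v/2}$ such classes, and hence at most $v2^{v/2}$ such eigenvalues. This is a contradiction for large $n$.

\subsection{Kernels cannot be replaced by cuts}\label{cube}

One might hope to take $\eta=0$ in Proposition~\ref{bernstein}, and so to express Theorem~\ref{main} in terms of expansion. A sparse version of the noisy hypercube shows that this is impossible.

On $\{\pm1\}^n$, give the pair $x,y$ the probability of passing from $x$ to $y$ when coordinates are flipped independently with probability $\tau=(\log n)^{-1/2}$. Put $M_n=2^n/\sqrt n$. By hypercontractivity \cite[Section 9.5]{OD}, the weight leaving any set $A$ with $|A|\le M_n$ is at least $(1-n^{-\tau/2})|A|=(1-o(1))|A|$. This remains true after discarding the pairs at Hamming distance greater than $2\tau n$.

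By \cite{BSS}, there is a reweighted subgraph with $O(2^n)$ edges in which the weight leaving each set is multiplied by a factor between $1$ and $2$. For large $n$, any set $Z$ whose removal leaves components of size at most $M_n$ therefore satisfies $(2^n-|Z|)/2\le2|Z|$. Removing the tenth of the vertices with largest degree leaves graphs $X_n$ of uniformly bounded degree, with no $(1,1/20,M_n)$-cut. By the proof of Lemma~\ref{extract}, they contain sets $F_n$ that expand up to size $M_n$.

Let $X=\bigsqcup X_n$, and let $w=2^n/n$ on $X_n$. The kernel $(x\cdot y/n)^2$ on $X_n$ has $w$-mass at most one, and is at least $1-8\tau R$ when $d(x,y)\le R$. Using the constant kernel on finitely many blocks, we see that $X$ has property $A_w$. Thus every element $\bigoplus T_n$ of $C^*_u(X)$, with $T_n$ acting on $\ell^2(F_n)$ and having entries $O(1/M_n)$, is compact.

\end{document}
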